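\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Cantor spectrum for the multidimensional AMO]
{An elementary proof of Cantor spectrum for the multidimensional critical
almost Mathieu operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helffer, Liu, Qu and Zhou proved that the critical almost Mathieu operator on
$\Z^d$ has Cantor spectrum of zero Lebesgue measure for a dense set of
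frequencies of positive Hausdorff dimension. Their proof rests on the
semiclassical renormalization of Helffer and Sj\"ostrand. We give a short proof
that uses no renormalization and no microlocal analysis, only Chambers' formula,
a weighted $\ell^2$ estimate, Fourier series and the pigeonhole principle. It
also shows that the conclusion holds for a generic frequency.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quasi-periodic Schr\"odinger operator on $\ell^2(\Z^d)$
\begin{equation}\label{defM}
(M_{\vec\alpha,\vec\theta}\,u)(\bm n)=\sum_{|\bm m-\bm n|=1}u(\bm m)
+\sum_{i=1}^d2\cos2\pi(\theta_i+n_i\alpha_i)\,u(\bm n),
\end{equation}
with frequency $\vec\alpha\in\T^d$ and phase $\vec\theta\in\T^d$, where
$\T=\R/\Z$. We ask when its spectrum $\Sp(M_{\vec\alpha,\vec\theta})$ is a Cantor
set, that is, a nonempty compact set with no interior and no isolated points.

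\subsection{Cantor spectrum in one and several dimensions}

For $d=1$, \eqref{defM} is the critical almost Mathieu operator (AMO)
\begin{equation}\label{defH}
(H_{\alpha,\theta}u)_n=u_{n+1}+u_{n-1}+2\cos2\pi(\theta+n\alpha)\,u_n .
\end{equation}
For irrational $\alpha$ we denote its spectrum by $\Sigma_\alpha$. This is a
Cantor set of measure zero, by the work of Last \cite{La} and Avila--Krikorian
\cite{AK}.

For $d\ge2$ the spectrum of \eqref{defM} is the sum
$\Sigma_{\alpha_1}+\dots+\Sigma_{\alpha_d}$, and sums of Cantor sets often contain
intervals. For instance, if the potential is multiplied by a small constant and
the frequencies are Diophantine, the spectrum is an interval \cite{Ta}. Damanik,
Fillman and Gorodetski \cite{DFG} found separable limit-periodic operators on
$\Z^d$ with Cantor spectrum of measure zero, and asked for quasi-periodic ones.
Helffer, Liu, Qu and Zhou \cite[Theorem 1.1]{HLQZ} answered the question by
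showing that \eqref{defM} is an example for a dense set of $\vec\alpha$ of
positive Hausdorff dimension. (Cantor spectrum has since been obtained for a
different, non-separable class with monotone sampling functions \cite{KPS}.)

Our aim is a simple proof of the theorem of \cite{HLQZ}, in the following slightly
stronger form.

\begin{thm}\label{main}
Let $d\ge1$ and $s\in(0,1)$. There is a dense $G_\delta$ set
$\mathscr G\subset\T^d$, meeting every nonempty open set in a set of positive
Hausdorff dimension, with the following property. For every
$\vec\alpha\in\mathscr G$ the vector $(1,\vec\alpha)$ is rationally independent,
and for every $\vec\theta$ the spectrum of $M_{\vec\alpha,\vec\theta}$ is a Cantor
set of Hausdorff dimension at most $s$. In particular it has zero Lebesgue
measure.
\end{thm}

\begin{rem}
(1) Intersecting over $s=1/2,1/3,\dots$, we see that the spectrum has Hausdorff
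dimension zero for generic $\vec\alpha$.

(2) In \cite{HLQZ} the multidimensional result is deduced from a one-dimensional
one: for suitable $\alpha$ of bounded type, $\Sigma_\alpha$ has arbitrarily small
upper box dimension. We neither use nor reprove that statement. Our frequencies
are different, being well approximable by rationals. For generic $\alpha$ the
upper box dimension of $\Sigma_\alpha$ is in fact $1$ \cite{JZ}.
\end{rem}

\subsection{Coverings of the spectrum of the critical AMO}

Last and Shamis \cite{LS} proved that $\dim_H\Sigma_\alpha=0$ for generic
$\alpha$. Avila, Last, Shamis and Zhou \cite{ALSZ} extended this to all $\alpha$
that are exponentially well approximated by rationals. These results do not imply
Theorem \ref{main}, since a sum of two sets of Hausdorff dimension zero can be an
interval. We need a quantitative covering instead. Write $B(X,r):=X+[-r,r]$ for
$X\subset\R$.

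\begin{thm}\label{cover}
There is an absolute constant $N_0$ such that the following holds. Let $\alpha$ be
irrational, and let $p\in\Z$, $q\ge1$ and $N\ge N_0$ be integers with
\begin{equation}\label{approx}
N^{-2}\le|\alpha-p/q|\le N^{-1}.
\end{equation}
Then there are finite sets $F,G\subset\R$ with $\#F\le q$ and $\#G\le N^5$ such
that
\[
\Sigma_\alpha\subset B\big(F,N^{-1/3}\big)\cup B\big(G,e^{-N^{1/4}}\big).
\]
\end{thm}

Two features of this statement matter: $N_0$ does not depend on $q$, and nothing
is assumed about the other rational approximations of $\alpha$.

As a by-product we extend the above results on Hausdorff dimension. Let
$\mu(\alpha)$ be the irrationality exponent, that is, the supremum of those $\mu$
for which $|\alpha-p/q|\le q^{-\mu}$ has infinitely many solutions.

\begin{cor}\label{liouville}
For irrational $\alpha$ we have $\dim_H\Sigma_\alpha\le3/\mu(\alpha)$. In
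particular $\dim_H\Sigma_\alpha=0$ for every Liouville number $\alpha$.
\end{cor}

For $\mu(\alpha)>6$ this improves the bound $1/2$, which holds for all irrational
$\alpha$ \cite{BJK}.

\subsection{Ideas of the proof}

The proof in \cite{HLQZ} follows the spectrum through infinitely many
renormalization steps, including those at the critical energies. For this it needs
the three memoirs \cite{HS1,HS2,HS3} and an extension of the last one. Here the
critical energies are simply collected in the set $F$, and are never analyzed.

\subsubsection{Barriers}
Locally, $H_{\alpha,\theta}$ looks like a periodic operator of frequency $p/q$
whose phase drifts slowly. By Chambers' formula, an energy $E$ away from a set $F$
of at most $q$ points lies outside the periodic spectrum for some phase. Wherever
the drift passes this phase, solutions are exponentially small, so they can be cut
there. Hence $E$ is almost an eigenvalue of a finite matrix.

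This matrix still depends on the continuous parameter $\theta$. To remove that
dependence we take the Fourier transform of the truncated solution. By
self-duality this gives an approximate solution of the same equation, with a new
phase that we can choose from a finite grid. We cut once more, and $E$ is almost
an eigenvalue of one of $N^2$ fixed matrices. Their eigenvalues form $G$.

\subsubsection{Summing the spectra}
We apply Theorem \ref{cover} at $d+1$ scales, each a fixed large power of the
previous one. At each scale, an energy close to $F$ is efficiently covered. An
energy that is not close to $F$ is exponentially close to $G$, and is therefore
efficiently covered at all the later scales. Thus each energy spoils at most one
scale, and any $d$ energies have a good scale in common.

\subsubsection{Relation to earlier arguments}
The reduction to sums of one-dimensional spectra is that of \cite{DFG,HLQZ}. The
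picture of wells that are separated in both position and momentum, and produce
exponentially thin bands, is due to Helffer and Sj\"ostrand \cite{HS1,HS2}.

The closest precursor of Theorem \ref{cover} is \cite[Theorem 2]{LS}, refined in
\cite{ALSZ}. The set $F$, the choice of phase by the sign of the Chambers
polynomial, and the use of the drifting phase all come from \cite{LS}. Those
papers estimate products of transfer matrices for a second rational frequency, and
need $|\alpha-p/q|$ to be exponentially small in $q$. We use instead the standard
weighted estimate of Combes--Thomas and Agmon \cite{CT,Ag}, together with Aubry
duality \cite{AA} for approximate solutions, in the spirit of \cite{AJ}. Coverings
by spectra of finite blocks also appear in \cite{BJK}, where the cuts are made at
small hopping coefficients. What is new here, to our knowledge, is the double
truncation, which is uniform in $q$, and the pigeonhole argument over scales.

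\subsection{Outline of the paper}

Section \ref{sec-main} deduces Theorem \ref{main} from Theorem \ref{cover}.
Section \ref{sec-barrier} constructs the barriers. Section \ref{sec-cover} proves
Theorem \ref{cover} and Corollary \ref{liouville}. The appendix recalls Chambers'
formula and its proof.

\section{Proof of Theorem \ref{main}}\label{sec-main}

Apart from Floquet theory, the following standard facts are all that the paper
quotes.

\begin{lem}\label{facts}
Let $\alpha,\alpha_1,\dots,\alpha_d$ be irrational.

(1) $\Sigma_\alpha=\Sp(H_{\alpha,\theta})$ does not depend on $\theta$ and has no
isolated points.

(2) If $E\in\Sigma_\alpha$, then for some $\theta$ the equation
$H_{\alpha,\theta}u=Eu$ has a nonzero bounded solution.

(3) $\Sp(M_{\vec\alpha,\vec\theta})=\Sigma_{\alpha_1}+\dots+\Sigma_{\alpha_d}$.

(4) If a finite Borel measure on $\R^d$ gives mass at most $Cr^t$ to every ball of
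radius $r$, then every Borel set of positive measure has Hausdorff dimension at
least $t$.
\end{lem}

For (1) see the survey \cite{Da}. For (2) see \cite{Jo} or
\cite[Theorem 3.3]{AJ}. Item (3) is separation of variables
\cite[Section VIII.10]{RS}, and (4) is the mass distribution principle
\cite[Section 4.1]{Fa}.

\subsection{The frequencies}

Fix an integer $A\ge3$ and put $Q_k:=2^{A^k}$ for $k\ge1$, so that
$Q_{k+1}=Q_k^A$. Define the open sets
\[
U_k:=\big\{\alpha\in\R:\ Q_{k+1}^{-2}<|\alpha-p/q|<Q_{k+1}^{-1}
\text{ for some integers } p,q \text{ with } 1\le q\le Q_k^2\big\}.
\]
Let $\mathscr G_A$ be the set of $\vec\alpha\in\R^d$ such that $(1,\vec\alpha)$ is
rationally independent and
\begin{equation}\label{block}
\alpha_1,\dots,\alpha_d\in U_n\cap U_{n+1}\cap\dots\cap U_{n+d}
\end{equation}
for infinitely many $n$. This is a $\Z^d$-invariant $G_\delta$ set.

\begin{lem}\label{large}
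For every nonempty open $O\subset\R^d$ we have
$\dim_H(\mathscr G_A\cap O)\ge d/(2A)$.
\end{lem}

\begin{proof}
Consider the random number $\xi=\sum_{j\ge1}\omega_j2^{-j}$ with the following
digits. If $A^k<j<2A^k$ for some $k\ge1$, then $\omega_j\in\{0,1\}$ is an
independent fair bit. If $j=2A^k$ for some $k\ge1$, then $\omega_j=1$. All other
digits are $0$.

The sum of the first $2A^k$ terms belongs to $Q_k^{-2}\Z$, and the remainder lies
strictly between $Q_{k+1}^{-2}$ and $Q_{k+1}^{-1}$. So for each dyadic rational
$b$ we have $b+\xi\in U_k$ for all large $k$.

Let $\nu$ be the law of $\xi$. If $2A^k\le\ell<2A^{k+1}$, then at least
$A^k-1\ge\ell/(2A)-1$ of the first $\ell$ digits are random. Hence a dyadic
interval of length $2^{-\ell}$ has $\nu$-mass at most $2^{1-\ell/(2A)}$. It
follows that $\nu^{\otimes d}$ gives mass at most $Cr^{d/(2A)}$ to balls of radius
$r$. Since $\nu$ has no atoms, Fubini's theorem shows that affine hyperplanes are
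$\nu^{\otimes d}$-null. Therefore, for each vector $\vec b$ of dyadic rationals,
$\vec b+\vec\xi\in\mathscr G_A$ for $\nu^{\otimes d}$-almost every $\vec\xi$.

The countably many sets $O-\vec b$ cover $\R^d$, so one of them has positive
measure. Now apply Lemma \ref{facts}(4) to $(\mathscr G_A\cap O)-\vec b$.
\end{proof}

\subsection{The sum of the spectra}

\begin{lem}\label{small}
If $\vec\alpha\in\mathscr G_A$, then
$\dim_H(\Sigma_{\alpha_1}+\dots+\Sigma_{\alpha_d})\le15d/A$.
\end{lem}

\begin{proof}
Put $r_k:=Q_{k+1}^{-1/3}=Q_k^{-A/3}$ and $\rho_k:=\exp(-Q_{k+1}^{1/4})$. Both
sequences decrease. Take $n$ satisfying \eqref{block}, so large that $Q_n\ge N_0$
and $\rho_n\le r_{n+d}$. This is possible because $r_{n+d}$ is a fixed power of
$Q_n$, while $\rho_n=\exp(-Q_n^{A/4})$. Below, $j$ and $k$ range over
$\{n,\dots,n+d\}$.

Theorem \ref{cover} with $N=Q_{k+1}$ gives finite sets $F^i_k$, $G^i_k$ such that
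\begin{equation}\label{two}
\Sigma_{\alpha_i}\subset B(F_k^i,r_k)\cup B(G_k^i,\rho_k),\qquad
\#F_k^i\le Q_k^2,\qquad\#G_k^i\le Q_{k+1}^5 .
\end{equation}
Define
\[
X_k^i:=F_k^i\cup\bigcup_{n\le j<k}G_j^i,\qquad\text{so that}\qquad
\#X_k^i\le(d+1)Q_k^5 .
\]

We claim that each $E\in\Sigma_{\alpha_i}$ lies in $B(X_k^i,r_k)$ for all but at
most one $k$. Indeed, let $j$ be the first index for which this fails. Then
$E\in B(G_j^i,\rho_j)$ by \eqref{two}. For $k>j$ we have $G_j^i\subset X_k^i$ and
$\rho_j\le\rho_n\le r_{n+d}\le r_k$, so $E\in B(X_k^i,r_k)$. This proves the
claim.

Now take $E_i\in\Sigma_{\alpha_i}$ for $1\le i\le d$. There are $d+1$ values of
$k$, and each $E_i$ excludes at most one, so some $k$ works for all $i$. Therefore
\[
\Sigma_{\alpha_1}+\dots+\Sigma_{\alpha_d}\subset
\bigcup_{k=n}^{n+d}B\big(X_k^1+\dots+X_k^d,\ d\,r_k\big).
\]
The $k$-th set on the right is a union of at most $(d+1)^dQ_k^{5d}$ intervals of
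length $2d\,Q_k^{-A/3}$. The sum of the $t$-th powers of all these lengths is at
most
\[
(d+1)^d(2d)^t\sum_{k=n}^{n+d}Q_k^{5d-tA/3}.
\]
If $t>15d/A$, this tends to $0$ as $n\to\infty$ along the integers satisfying
\eqref{block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $A\ge15d/s$, and let $\mathscr G$ be the image of $\mathscr G_A$ in $\T^d$.
By Lemma \ref{large}, this $G_\delta$ set has positive Hausdorff dimension in
every nonempty open set. In particular it is dense.

Let $\vec\alpha\in\mathscr G$. By Lemmas \ref{facts}(3) and \ref{small}, the
spectrum has Hausdorff dimension at most $s<1$. So it has measure zero and no
interior. It has no isolated points, because by Lemma \ref{facts}(1) the term
$E_1$ in $E_1+\dots+E_d$ can be moved by arbitrarily small amounts within
$\Sigma_{\alpha_1}$.
\end{proof}

\section{Barriers and truncation of solutions}\label{sec-barrier}

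From now on $\alpha,p,q,N$ satisfy \eqref{approx}, and we may assume that $p,q$
are coprime. We set
\[
\delta:=N^{-1/3},\qquad\varepsilon:=e^{-2N^{1/4}},\qquad
\Lambda:=\{n\in\Z:|n|<N^2\}.
\]
Every largeness condition on $N$ below is purely numerical, and together they
define $N_0$. We let \eqref{defH} act on arbitrary complex sequences, and
$\|\cdot\|$ without a subscript is the $\ell^2$ norm.

\subsection{A phase with a spectral gap}

By Floquet theory and Chambers' formula (see Appendix \ref{app}), there is a real
polynomial $\Delta$ of degree $q$ such that
\begin{equation}\label{chambers}
\Sp(H_{p/q,\theta})=\{E\in\R:|\Delta(E)-2\cos2\pi q\theta|\le2\}
\qquad\text{for all }\theta .
\end{equation}
Let $F$ be the set of real zeros of $\Delta$. Then $\#F\le q$.

\begin{lem}\label{gap}
If $E\in\R$ and $\dist(E,F)\ge\delta$, then there is a phase $\theta_*$ such that
\[
\|(H_{p/q,\theta_*}-E)w\|\ge\delta\|w\|\qquad\text{for all }w\in\ell^2(\Z).
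\]
\end{lem}

\begin{proof}
The polynomial $\Delta$ has constant sign on $(E-\delta,E+\delta)$. Take
$\theta_*=1/(2q)$ if the sign is positive, and $\theta_*=0$ if it is negative. In
both cases $|\Delta-2\cos2\pi q\theta_*|>2$ on this interval, so by
\eqref{chambers} the interval misses the spectrum.
\end{proof}

\subsection{Cutting at the barriers}

The next lemma says that a bounded approximate solution can be truncated around
the origin at almost no cost, whatever the phase.

\begin{lem}\label{cut}
Let $E\in\R$ with $\dist(E,F)\ge\delta$, let $\theta\in\R$, and let
$u\in\ell^\infty(\Z)$. Put
\[
\eta:=\|(H_{\alpha,\theta}-E)u\|_\infty+\varepsilon\|u\|_\infty .
\]
Then there is a set $J$ with $0\in J\subset\Lambda$ such that
$\|(H_{\alpha,\theta}-E)\1_Ju\|_1\le N^3\eta$.
\end{lem}

\begin{proof}
Write $H=H_{\alpha,\theta}$, $f=(H-E)u$ and $\tau=\alpha-p/q$. Let $\theta_*$ be
given by Lemma \ref{gap}.

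\emph{Step 1: there is a barrier on each side of the origin.}
Call $m\in\Z$ a \emph{barrier} if $\dist(\theta+m\tau-\theta_*,\Z)\le1/N$. By
\eqref{approx} we have $|\tau|\le1/N$ and $N^2|\tau|\ge1$, so any $N^2$
consecutive integers contain a barrier. Choose barriers $m_+\in[1,N^2]$ and
$m_-\in[-N^2,-1]$.

Let $m$ be a barrier. Put $L=\lfloor N^{2/3}/30\rfloor$ and $I=[m-L,m+L]\cap\Z$.
Since
\[
\theta+n\alpha=(\theta+m\tau)+np/q+(n-m)\tau ,
\]
the potentials of $H$ and $H_{p/q,\theta_*}$ differ on $I$ by at most
$4\pi(L+1)/N$, which is at most $\delta/2$ for large $N$. Hence
\begin{equation}\label{coercive}
\|(H-E)w\|\ge\tfrac\delta2\|w\|\qquad\text{for all $w$ supported in $I$.}
\end{equation}

\emph{Step 2: $u$ is small at a barrier.}
Consider the weight
\[
\phi_n:=(1+\delta/8)^{\max(L-|n-m|,\,0)}-1 .
\]
It is supported in $I$, is largest at $m$, and satisfies
$|\phi_{n'}-\phi_n|\le\frac\delta8(\phi_{n'}+\1_I(n'))$ whenever $|n'-n|=1$. We
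have
\[
\big((H-E)\phi u\big)_n=\phi_nf_n+\sum_{n'=n\pm1}(\phi_{n'}-\phi_n)u_{n'} ,
\]
so \eqref{coercive} with $w=\phi u$ gives
\[
\tfrac\delta2\|\phi u\|\le\|\phi f\|+\tfrac\delta4\|\phi u\|
+\tfrac\delta4\|\1_Iu\| .
\]
We move the middle term to the left and use $\#I\le N^{2/3}$ to get
\[
\|\phi u\|\le\tfrac4\delta\|\phi f\|+\|\1_Iu\|
\le N^{1/3}\big(4N^{1/3}\phi_m\|f\|_\infty+\|u\|_\infty\big).
\]
As $N\to\infty$ we have $L\log(1+\delta/8)\sim N^{1/3}/240$. So for large $N$ and
$|n-m|\le1$, both $\phi_n\ge\phi_m/2$ and $\phi_n\ge1/\varepsilon$ hold. Since
$|u_n|\le\|\phi u\|/\phi_n$, we obtain
\begin{equation}\label{decay}
|u_n|\le8N^{2/3}\|f\|_\infty+N^{1/3}\varepsilon\|u\|_\infty\le N\eta
\qquad\text{for }|n-m|\le1 .
\end{equation}

\emph{Step 3: truncation.}
Let $J=\{n:m_-<n<m_+\}$, so that $0\in J\subset\Lambda$. With $(e_n)$ the standard
basis,
\[
(H-E)\1_Ju=\1_Jf+u_{m_+-1}e_{m_+}-u_{m_+}e_{m_+-1}
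+u_{m_-+1}e_{m_-}-u_{m_-}e_{m_-+1}.
\]
By \eqref{decay} at $m=m_\pm$, the $\ell^1$ norm of this vector is at most
$2N^2\eta+4N\eta\le N^3\eta$.
\end{proof}

\section{The covering of the spectrum of the critical AMO}\label{sec-cover}

\begin{proof}[Proof of Theorem \ref{cover}]
We keep the notation of Section \ref{sec-barrier}, including the set $F$. Let
$H^\Lambda_{\alpha,x}$ be the symmetric matrix obtained by restricting
$H_{\alpha,x}$ to $\Lambda$, and define
\[
\Gamma:=\{j/N^2:0\le j<N^2\},\qquad
G:=\bigcup_{x\in\Gamma}\Sp(H^\Lambda_{\alpha,x}).
\]
Then $\#G\le2N^4\le N^5$. Fix $E\in\Sigma_\alpha$ with $\dist(E,F)\ge\delta$. We
must show that $\dist(E,G)\le e^{-N^{1/4}}$.

\emph{Step 1: the first cut.}
By Lemma \ref{facts}(2), $H_{\alpha,\theta}u=Eu$ has a nonzero bounded solution
for some $\theta$. After translating $u$ (which changes $\theta$) and rescaling,
we may assume that $u_0=1$ and $\|u\|_\infty\le2$. Let $v=\1_Ju$ be given by Lemma
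\ref{cut}, and put $g=(H_{\alpha,\theta}-E)v$. Then $v$ is supported in $\Lambda$,
and
\[
v_0=1,\qquad\|v\|_1\le4N^2,\qquad\|g\|_1\le2N^3\varepsilon .
\]

\emph{Step 2: duality.}
Write $\hat v(x)=\sum_nv_ne^{2\pi inx}$, and define $\hat g$ in the same way. The
definition of $g$ becomes
\begin{equation}\label{dual}
\hat g(x)=e^{2\pi i\theta}\hat v(x+\alpha)+e^{-2\pi i\theta}\hat v(x-\alpha)
+(2\cos2\pi x-E)\hat v(x).
\end{equation}
The only multiple of $N^2$ in $\Lambda$ is $0$, so the average of $\hat v$ over
$\Gamma$ equals $v_0=1$. Fix $x\in\Gamma$ with $|\hat v(x)|\ge1$, and set
\[
w_n:=e^{2\pi in\theta}\,\hat v(x+n\alpha).
\]
By \eqref{dual} at the point $x+n\alpha$, we have
$((H_{\alpha,x}-E)w)_n=e^{2\pi in\theta}\hat g(x+n\alpha)$. Consequently
\[
|w_0|\ge1,\qquad\|w\|_\infty\le4N^2,\qquad
\|(H_{\alpha,x}-E)w\|_\infty\le2N^3\varepsilon .
\]

\emph{Step 3: the second cut.}
Apply Lemma \ref{cut} to $w$, with phase $x$. We get a vector $z$ supported in
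$\Lambda$, with $\|z\|\ge|w_0|\ge1$ and
\[
\|(H^\Lambda_{\alpha,x}-E)z\|\le\|(H_{\alpha,x}-E)z\|_1
\le N^3(2N^3+4N^2)\varepsilon\le e^{-N^{1/4}}
\]
for large $N$. Hence $E$ is within $e^{-N^{1/4}}$ of an eigenvalue of
$H^\Lambda_{\alpha,x}$, and this eigenvalue belongs to $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{liouville}]
Let $0<\mu<\mu(\alpha)$ and $t>3/\mu$. Take fractions with
$|\alpha-p/q|\le q^{-\mu}$ and $q\to\infty$, and put
$N=\lfloor|\alpha-p/q|^{-1}\rfloor$. Then $N\to\infty$ and $q\le(N+1)^{1/\mu}$,
and \eqref{approx} holds for large $q$. For the covering in Theorem \ref{cover},
the sum of the $t$-th powers of the lengths is at most
\[
(N+1)^{1/\mu}\big(2N^{-1/3}\big)^t+N^5\big(2e^{-N^{1/4}}\big)^t ,
\]
which tends to $0$. So $\dim_H\Sigma_\alpha\le t$.
\end{proof}

\appendix

\section{A reminder on Chambers' formula}\label{app}

We recall the classical proof of \eqref{chambers}, a formula due to Chambers
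\cite{Ch}. Let $p,q$ be coprime and put
\[
T(y):=\begin{pmatrix}E-2\cos2\pi y&-1\\1&0\end{pmatrix},\qquad
D(E,\theta):=\tr\Big[T\big(\theta+(q-1)\tfrac pq\big)\cdots
T\big(\theta+\tfrac pq\big)T(\theta)\Big].
\]
Floquet theory \cite[Chapter 7]{Te} states that
$\Sp(H_{p/q,\theta})=\{E\in\R:|D(E,\theta)|\le2\}$.

As a function of $\theta$, $D$ is a real trigonometric polynomial of degree $q$.
By cyclicity of the trace it is invariant under $\theta\mapsto\theta+p/q$, so it
has period $1/q$. Only the modes $0$ and $\pm q$ can therefore occur. The
coefficient of $e^{2\pi iq\theta}$ is
\[
\prod_{n=0}^{q-1}\big(-e^{2\pi inp/q}\big)=(-1)^{q+p(q-1)}=-1,
\]
because $p$ and $q$ are not both even. Thus
$D(E,\theta)=\Delta(E)-2\cos2\pi q\theta$, where $\Delta$ is a real monic
polynomial of degree $q$. This proves \eqref{chambers}.

\end{document}
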